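\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\title[Approximation of non-local $\delta$-shell interactions]{A short proof of the approximation theorem for non-local relativistic $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heriban and Tu\v{s}ek proved that the Dirac operator $\cD_0+|F\delta_\Sigma\rangle\langle G\delta_\Sigma|$, with square integrable coefficients on a closed $C^2$-hypersurface $\Sigma$, is the norm resolvent limit of Dirac operators with scaled finite-rank potentials. Their proof rests on convergence theorems for singular integral operators on parallel hypersurfaces. Here the result is derived from the product rule, the classical trace theorem, and interpolation of Sobolev spaces. No integral kernel is used, and the interaction need not be symmetric.
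\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^n$, $n\in\{2,3\}$, whose boundary $\Sigma$ is of class $C^2$, and two functions $F,G\in L^2(\Sigma;\C^{N\times N})$, where $N=2$ if $n=2$ and $N=4$ if $n=3$. In \cite{HT24}, Heriban and Tu\v{s}ek realized the formal expression
\begin{equation*}
\cD_0+|F\delta_\Sigma\rangle\langle G\delta_\Sigma|
\end{equation*}
as a Dirac operator $D_{F,G}$ with a non-local transmission condition on $\Sigma$. Spreading $F\delta_\Sigma$ and $G\delta_\Sigma$ over a layer of half-width $\eps$ produces square integrable functions $F_\eps$ and $G_\eps$. The main theorem of \cite{HT24} says that, for symmetric interactions, $D_0+|F_\eps\rangle\langle G_\eps|$ tends to $D_{F,G}$ in the norm resolvent sense, $D_0$ being the free Dirac operator. In particular, the coefficients survive the limit unchanged. This agrees with the behaviour of non-local approximations on the line \cite{Seba,HT22} and differs from that of local ones \cite{Seba,MP,CLMT,BHS1,BHS2}.

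Since the perturbations have finite rank, the heart of the matter is the limit of the numbers
\begin{equation}\label{eq:numbers}
\langle g_\eps,(D_0-z)^{-1}f_\eps\rangle,\qquad f,g\in L^2(\Sigma;\C^N).
\end{equation}
This is a borderline problem. The resolvent gains exactly one derivative, whereas $f\delta_\Sigma$ just fails to belong to $H^{-1/2}(\R^n;\C^N)$. In \cite{HT24}, the limit and two accompanying ones are taken from Behrndt, Holzmann, and Stelzer \cite[Props.~3.7, 3.8, 3.10]{BHS1}, whose analysis involves detailed estimates of the resolvent kernel between parallel hypersurfaces. The alternative source indicated in \cite{HT24}, the work of Mas and Pizzichillo \cite{MP}, relies on Calder\'on--Zygmund theory.

We will prove the theorem without any of these results. The scaled transverse profile is, up to a sign, the normal derivative of a regularization $\chi^\eps$ of the indicator function of $\Omega$. So if $f=i(\alpha\cdot\nu)\phi|_\Sigma$ with $\phi\in H^1(\R^n;\C^N)$, the product rule gives
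\begin{equation*}
f_\eps=(D_0-z)(\chi^\eps\phi)-(\text{a term that converges in }L^2).
\end{equation*}
The singular part of $(D_0-z)^{-1}f_\eps$ is therefore the explicit function $\chi^\eps\phi$. This one identity yields both the value of the limit of \eqref{eq:numbers} and the uniform bound needed to pass to all square integrable $f$.

Several ingredients are borrowed. Multiplication by a function of the primitive of the profile was used to prove strong resolvent convergence for local potentials by Hughes \cite{Hughes} and by Cassano, Lotoreichik, Mas, and Tu\v{s}ek \cite{CLMT}. Shifting $H^1$-functions along the normal, and passing from $H^{1/2}(\Sigma)$ to $L^2(\Sigma)$ by duality and interpolation, are devices employed in \cite{BHS1}. The treatment of layer potentials through the adjoint of the trace and Green's formula follows Costabel \cite{Costabel}; see \cite{Posilicano} for an abstract version and \cite{OV} for the Dirac operator. What we add is the direct evaluation of \eqref{eq:numbers} by the identity above, which makes the kernel estimates unnecessary.

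Section~\ref{sec:prelim} lists the textbook facts on which the argument depends. In Section~\ref{sec:shell} we recall the definition of $D_{F,G}$ and compute its resolvent. The approximation theorem is stated and proved in Section~\ref{sec:approx} as Theorem~\ref{theo:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $\Omega_+:=\Omega$ and $\Omega_-:=\R^n\setminus\overline\Omega$. Furthermore, $\psi_\pm$ is the restriction of $\psi$ to $\Omega_\pm$, $\chi$ is the indicator function of $\Omega_+$, and $\nu$ is the outer unit normal of $\Omega_+$. We abbreviate
\begin{equation*}
L^2:=L^2(\R^n;\C^N),\quad H^{\pm1}:=H^{\pm1}(\R^n;\C^N),\quad \cG^s:=H^s(\Sigma;\C^N),\quad \cG:=\cG^0.
\end{equation*}
The norms of $L^2$, $\cG$, and $\cG^{\pm1/2}$ are $\|\cdot\|$, $\|\cdot\|_\Sigma$, and $\|\cdot\|_{\pm1/2}$. The inner products $\langle\cdot,\cdot\rangle$ of $L^2$ and $\langle\cdot,\cdot\rangle_\Sigma$ of $\cG$ are linear in the second argument. The same brackets denote the dualities that extend them, and adjoints refer to these dualities.

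Operators act on matrix-valued functions column by column. For such functions we put $\langle E,\psi\rangle:=\int_{\R^n}E^*\psi$ and $|E\rangle\langle E'|\psi:=E\langle E',\psi\rangle$, and likewise on $\Sigma$. The letter $C$ stands for constants independent of $\eps$ and of the functions being estimated.

\subsection{Free Dirac operator}
Let $\alpha_0,\dots,\alpha_n$ be the usual hermitian $N\times N$ Dirac matrices, so that $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I_N$. In particular, $\alpha\cdot\nu:=\sum_{k=1}^n\nu_k\alpha_k$ satisfies $(\alpha\cdot\nu)^2=I_N$. For $m\in\R$, the expression
\begin{equation*}
\cD_0:=-i(\alpha\cdot\nabla)+m\alpha_0
\end{equation*}
defines a self-adjoint operator $D_0$ in $L^2$ with the domain $H^1$, the core $C_c^\infty(\R^n;\C^N)$, and the spectrum $\R\setminus(-|m|,|m|)$, see \cite{Thaller}. For $z\in\rho(D_0)$, the inverse $R_z$ of $\cD_0-z$ is the Fourier multiplier with the symbol $(\alpha\cdot p+m\alpha_0+z)/(|p|^2+m^2-z^2)$. Hence $R_z$ is an isomorphism from $L^2$ onto $H^1$ and from $H^{-1}$ onto $L^2$, and $R_z^*=R_{\bar z}$.

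\subsection{Traces and interpolation}\label{sec:sobolev}
The following facts may be found in \cite[Chap.~3 and App.~B]{McLean}. The trace $\tau:H^1\to\cG^{1/2}$ is bounded and has a bounded right inverse. Thus $\tau^*:\cG^{-1/2}\to H^{-1}$, which sends $f$ to $f\delta_\Sigma$, is injective. If $\tau\phi=0$, then $\phi_\pm\in H_0^1(\Omega_\pm;\C^N)$. Multiplication by the $C^1$-function $\alpha\cdot\nu$ is bounded in $\cG^{\pm1/2}$. Finally, with equivalent norms,
\begin{equation}\label{eq:interp}
[\cG^{-1/2},\cG^{1/2}]_{1/2}=\cG,\qquad [L^2(\Omega_\pm),H^1(\Omega_\pm)]_{1/2}=H^{1/2}(\Omega_\pm).
\end{equation}
An operator that is bounded at both endpoints is bounded between the interpolation spaces, and its norm there is at most a fixed multiple of the larger endpoint norm.

\subsection{Tubular neighbourhoods of hypersurfaces}
For a small $\eps_0>0$ and $0<\eps\le\eps_0$, the mapping $(x_\Sigma,t)\mapsto x_\Sigma+t\nu(x_\Sigma)$ is a $C^1$-diffeomorphism of $\Sigma\times(-\eps,\eps)$ onto a neighbourhood $\Sigma_\eps$ of $\Sigma$, cf.\ \cite[Sec.~14.6]{GT}. We use $(x_\Sigma,t)$ as coordinates there. Then $t$ is the signed distance from $\Sigma$, negative in $\Omega_+$, and
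\begin{equation}\label{eq:tube}
\nabla t=\nu(x_\Sigma),\qquad \mathrm{d}x=w(x_\Sigma,t)\dd\sigma(x_\Sigma)\dd t,\qquad |w-1|\le C|t|\le\tfrac12,
\end{equation}
where $\mathrm{d}\sigma$ is the surface measure.

Fix an extension $\tilde\nu\in C_c^1(\R^n;\R^n)$ of $\nu$ and decrease $\eps_0$ so that $\eps_0\|D\tilde\nu\|_\infty\le\frac12$. For $|t|\le\eps_0$, $\Phi_t(x):=x+t\tilde\nu(x)$ is then a diffeomorphism of $\R^n$, and both $\Phi_t$ and $\Phi_t^{-1}$ have Lipschitz constant at most $2$. For $\phi\in H^1$ put $\tau_t\phi:=\tau(\phi\circ\Phi_t)$, so that $(\tau_t\phi)(x_\Sigma)=\phi(x_\Sigma,t)$ almost everywhere in $\Sigma_{\eps_0}$. If $|t|\le\eps\le\eps_0$, then
\begin{equation}\label{eq:shift}
\|\tau_t\phi\|_{1/2}\le C\|\phi\|_{H^1},\qquad
\|\tau_t\phi-\tau\phi\|_\Sigma^2\le2\eps\int_{\Sigma_\eps}|\nabla\phi|^2.
\end{equation}
The first bound is the chain rule followed by the trace theorem. For the second, it suffices to take a smooth $\phi$, apply the Cauchy--Schwarz inequality to $\phi(x_\Sigma,t)-\phi(x_\Sigma,0)=\int_0^t\partial_s\phi(x_\Sigma,s)\dd s$, and integrate over $\Sigma$ using $w\ge\frac12$.

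\section{Non-local relativistic delta shell interactions}\label{sec:shell}

For $s\in\{0,\frac12\}$, let
\begin{equation*}
\cH^s:=\{\psi\in L^2\mid \psi_\pm\in H^s(\Omega_\pm;\C^N),\ \cD_0\psi_\pm\in L^2(\Omega_\pm;\C^N)\}.
\end{equation*}
We put $T\psi:=\cD_0\psi_-\oplus\cD_0\psi_+$ on $\cH^0$ and equip this space with the graph norm of $T$. The one-sided traces $\mathcal{T}_\pm\psi\in\cG^{-1/2}$ of $\psi\in\cH^0$ are determined by Green's formula,
\begin{equation}\label{eq:Green}
\int_{\Omega_\pm}\big((\cD_0\phi)^*\psi-\phi^*T\psi\big)=\pm i\langle(\alpha\cdot\nu)\tau\phi,\mathcal{T}_\pm\psi\rangle_\Sigma\qquad(\forall\phi\in H^1).
\end{equation}
Indeed, by Subsection~\ref{sec:sobolev} the left-hand side depends only on $\tau\phi$ and is bounded by $C\|\tau\phi\|_{1/2}\|\psi\|_{\cH^0}$. So $\mathcal{T}_\pm:\cH^0\to\cG^{-1/2}$ are the continuous extensions of the classical traces. We set
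\begin{equation*}
\Gamma_0:=i(\alpha\cdot\nu)(\mathcal{T}_+-\mathcal{T}_-),\qquad \Gamma_1:=\tfrac12(\mathcal{T}_++\mathcal{T}_-).
\end{equation*}
On $H^1$ we have $\Gamma_0=0$ and $\Gamma_1=\tau$. The traces of functions from $\cH^{1/2}$ lie in $\cG$ \cite[Lem.~4.1]{BHSS}. This fact gives a meaning to the following definition from \cite{HT24}; none of our estimates depends on it.

\begin{definition}
For $F,G\in L^2(\Sigma;\C^{N\times N})$, the operator $D_{F,G}$ is the restriction of $T$ to
\begin{equation*}
\Dom D_{F,G}:=\{\psi\in\cH^{1/2}\mid\Gamma_0\psi+F\langle G,\Gamma_1\psi\rangle_\Sigma=0\}.
\end{equation*}
\end{definition}

Let $z\in\rho(D_0)$ and introduce the bounded operator $\gamma(z):=R_z\tau^*:\cG^{-1/2}\to L^2$. Adding the two formulae \eqref{eq:Green}, we find that $\cD_0\psi=T\psi+\tau^*\Gamma_0\psi$ in $H^{-1}$. Equivalently,
\begin{equation}\label{eq:repr}
\psi=R_z(T-z)\psi+\gamma(z)\Gamma_0\psi\qquad(\forall\psi\in\cH^0).
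\end{equation}
For $f\in\cG^{-1/2}$, the distribution $(\cD_0-z)\gamma(z)f=\tau^*f$ vanishes away from $\Sigma$. Hence $\gamma(z)f\in\cH^0$ and
\begin{equation}\label{eq:gamma}
(T-z)\gamma(z)f=0,\qquad\Gamma_0\gamma(z)f=f,
\end{equation}
where the second equality follows from \eqref{eq:repr} because $\gamma(z)$ is injective. In particular, $M(z):=\Gamma_1\gamma(z)$ is bounded in $\cG^{-1/2}$.

If $f\in\cG^{1/2}$, the right inverse of $\tau$ provides $\phi\in H^1$ and $\eta\in L^2$ such that
\begin{equation}\label{eq:lift}
i(\alpha\cdot\nu)\tau\phi=f,\qquad\eta=(D_0-z)\phi,\qquad\|\phi\|_{H^1}+\|\eta\|\le C\|f\|_{1/2}.
\end{equation}
Taking $\psi=\chi\phi$ in \eqref{eq:repr}, we get
\begin{equation}\label{eq:sharp}
\gamma(z)f=\chi\phi-R_z(\chi\eta),\qquad M(z)f=\tfrac12\tau\phi-\tau R_z(\chi\eta).
\end{equation}
Thus $f\mapsto(\gamma(z)f)_\pm$ is bounded from $\cG^{1/2}$ to $H^1(\Omega_\pm;\C^N)$, as well as from $\cG^{-1/2}$ to $L^2(\Omega_\pm;\C^N)$. By \eqref{eq:interp}, $\gamma(z)$ maps $\cG$ into $\cH^{1/2}$. We may therefore form the $N\times N$ matrix
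\begin{equation*}
\Lambda(z):=I_N+\langle G,M(z)F\rangle_\Sigma.
\end{equation*}
The next statement is a basis-free form of the resolvent formula of \cite{HT24}.

\begin{proposition}\label{prop:Krein}
A number $z$ belongs to $\rho(D_{F,G})$ if and only if $z\in\rho(D_0)$ and $\Lambda(z)$ is invertible. In that case,
\begin{equation}\label{eq:Krein}
(D_{F,G}-z)^{-1}=R_z-|\gamma(z)F\rangle\,\Lambda(z)^{-1}\langle\gamma(\bar z)G|.
\end{equation}
\end{proposition}

\begin{proof}
If $z\in\sigma(D_0)$, there are normalized $\psi_k\in C_c^\infty(\R^n;\C^N)$ with $(D_0-z)\psi_k\to0$. After a translation, each $\psi_k$ is supported in $\Omega_-$ and so belongs to $\Dom D_{F,G}$. Hence $z\in\sigma(D_{F,G})$.

Let $z\in\rho(D_0)$ and $\xi\in L^2$. Suppose that $(D_{F,G}-z)\psi=\xi$ and put $a:=\langle G,\Gamma_1\psi\rangle_\Sigma\in\C^N$. Then
\begin{equation}\label{eq:system}
\psi=R_z\xi-\gamma(z)Fa,\qquad\Lambda(z)a=\langle G,\tau R_z\xi\rangle_\Sigma=\langle\gamma(\bar z)G,\xi\rangle.
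\end{equation}
The first equation is \eqref{eq:repr}, and the second results from applying $\langle G,\Gamma_1\,\cdot\,\rangle_\Sigma$ to the first. Conversely, let $a$ solve the second equation and define $\psi\in\cH^{1/2}$ by the first. Then $\langle G,\Gamma_1\psi\rangle_\Sigma=a$, and \eqref{eq:gamma} gives $\Gamma_0\psi=-Fa$ and $(T-z)\psi=\xi$. So the solutions $\psi$ of $(D_{F,G}-z)\psi=\xi$ correspond bijectively to the solutions $a$ of the linear system in \eqref{eq:system}, and both claims follow.
\end{proof}

\section{Non-local approximations}\label{sec:approx}

By a \emph{profile} we mean a function $v\in L^\infty(\R;\R)$ with $\supp v\subset(-1,1)$ and $\int v=1$. Fix a profile, let $0<\eps<\eps_0$, and write $v_\eps(t):=\eps^{-1}v(t/\eps)$. For a vector- or matrix-valued function $f$ on $\Sigma$, we define $f_\eps(x_\Sigma,t):=v_\eps(t)f(x_\Sigma)$ in $\Sigma_\eps$. This function, like every other expression containing the factor $v_\eps$, is extended by zero to $\R^n$. The approximating operators of \cite{HT24} are
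\begin{equation*}
D_{F,G}^\eps:=D_0+|F_\eps\rangle\langle G_\eps|,\qquad\Dom D_{F,G}^\eps=H^1.
\end{equation*}
For $z\in\rho(D_0)$, the equation $(D_{F,G}^\eps-z)\psi=\xi$ means that $\psi=R_z\xi-R_zF_\eps a$ with $a=\langle G_\eps,\psi\rangle$. Consequently, whenever the matrix
\begin{equation*}
\Lambda_\eps(z):=I_N+\langle G_\eps,R_zF_\eps\rangle
\end{equation*}
is invertible, we have $z\in\rho(D_{F,G}^\eps)$ and
\begin{equation}\label{eq:KreinEps}
(D_{F,G}^\eps-z)^{-1}=R_z-|R_zF_\eps\rangle\,\Lambda_\eps(z)^{-1}\langle R_{\bar z}G_\eps|.
\end{equation}

To compare \eqref{eq:KreinEps} with \eqref{eq:Krein}, we use the averaged trace
\begin{equation*}
K_\eps:L^2\to\cG,\qquad(K_\eps\phi)(x_\Sigma):=\int_{-\eps}^\eps v_\eps(t)\phi(x_\Sigma,t)\dd t.
\end{equation*}
It is bounded for each $\eps$, and $K_\eps^*f=f_\eps/w$. Since $\|f_\eps\|\le C\eps^{-1/2}\|f\|_\Sigma$, \eqref{eq:tube} gives
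\begin{equation}\label{eq:Jac}
\|f_\eps-K_\eps^*f\|\le C\sqrt\eps\,\|f\|_\Sigma.
\end{equation}
On $H^1$ we have $K_\eps\phi=\int v_\eps(t)\tau_t\phi\dd t$, so \eqref{eq:shift} implies
\begin{equation}\label{eq:K}
\|K_\eps\|_{H^1\to\cG^{1/2}}\le C,\qquad\|K_\eps-\tau\|_{H^1\to\cG}\le C\sqrt\eps.
\end{equation}

\begin{proposition}\label{prop:limits}
Let $z\in\rho(D_0)$ and $f,g\in\cG$. Then, as $\eps\to0+$,
\begin{equation*}
R_zf_\eps\to\gamma(z)f\ \text{ in }L^2\qquad\text{and}\qquad\langle g_\eps,R_zf_\eps\rangle\to\langle g,M(z)f\rangle_\Sigma.
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eq:K}, $R_zK_\eps^*=(K_\eps R_{\bar z})^*$ converges to $(\tau R_{\bar z})^*=\gamma(z)$ in the norm of operators from $\cG$ to $L^2$. Together with \eqref{eq:Jac}, this proves the first claim. It also shows that, with $M_\eps(z):=K_\eps R_zK_\eps^*$,
\begin{equation*}
\langle g_\eps,R_zf_\eps\rangle-\langle g,M_\eps(z)f\rangle_\Sigma
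=\langle g_\eps-K_\eps^*g,R_zf_\eps\rangle+\langle R_{\bar z}K_\eps^*g,f_\eps-K_\eps^*f\rangle\to0.
\end{equation*}
It remains to prove that $M_\eps(z)f\to M(z)f$ in $\cG$.

Assume first that $f\in\cG^{1/2}$ and take $\phi$ and $\eta$ from \eqref{eq:lift}. Put $h(u):=\int_u^1v$, and let $\chi^\eps:=h(t/\eps)$ in $\Sigma_\eps$ and $\chi^\eps:=\chi$ elsewhere. Since $h(-1)=1$ and $h(1)=0$, the function $\chi^\eps$ is Lipschitz on $\R^n$, with $\nabla\chi^\eps=-v_\eps(t)\nu(x_\Sigma)$. Hence $\chi^\eps\phi\in H^1$, and the product rule gives
\begin{equation}\label{eq:product}
(D_0-z)(\chi^\eps\phi)=\chi^\eps\eta+i(\alpha\cdot\nu)v_\eps\phi=K_\eps^*f+\eta^\eps,
\end{equation}
where, because $i(\alpha\cdot\nu)\tau\phi=f$,
\begin{equation*}
\eta^\eps=\chi^\eps\eta+i(\alpha\cdot\nu)v_\eps(t)(\tau_t\phi-\tau\phi)+(f_\eps-K_\eps^*f).
\end{equation*}
The first summand is dominated by $\|v\|_{L^1}|\eta|$ and tends to $\chi\eta$ in $L^2$. By \eqref{eq:tube} and \eqref{eq:shift}, the squared norm of the second is at most
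\begin{equation*}
\frac32\int_{-\eps}^\eps v_\eps(t)^2\|\tau_t\phi-\tau\phi\|_\Sigma^2\dd t\le3\|v\|_{L^2(\R)}^2\int_{\Sigma_\eps}|\nabla\phi|^2,
\end{equation*}
which tends to zero. The third is controlled by \eqref{eq:Jac}. Altogether,
\begin{equation}\label{eq:eta}
\|\eta^\eps\|\le C\|f\|_{1/2}\qquad\text{and}\qquad\eta^\eps\to\chi\eta\ \text{ in }L^2.
\end{equation}

Now observe that $\tilde v:=2vh=-(h^2)'$ is again a profile. So its averaged trace $\tilde K_\eps$ also obeys \eqref{eq:K}, and $K_\eps(\chi^\eps\phi)=\frac12\tilde K_\eps\phi$. Applying $K_\eps R_z$ to \eqref{eq:product}, we obtain the counterpart of \eqref{eq:sharp},
\begin{equation}\label{eq:smooth}
M_\eps(z)f=\tfrac12\tilde K_\eps\phi-K_\eps R_z\eta^\eps.
\end{equation}
As $R_z:L^2\to H^1$ is bounded, \eqref{eq:K}, \eqref{eq:eta}, and \eqref{eq:sharp} show that, for every $f\in\cG^{1/2}$,
\begin{equation}\label{eq:half}
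\|M_\eps(z)f\|_{1/2}\le C\|f\|_{1/2}\qquad\text{and}\qquad M_\eps(z)f\to M(z)f\ \text{ in }\cG.
\end{equation}

Finally, we pass to general $f$. The adjoint of $M_\eps(z)$ in $\cG$ is $M_\eps(\bar z)$. Therefore \eqref{eq:half}, used at $\bar z$, gives
\begin{equation*}
|\langle g,M_\eps(z)f\rangle_\Sigma|=|\langle M_\eps(\bar z)g,f\rangle_\Sigma|\le C\|g\|_{1/2}\|f\|_{-1/2}\qquad(g\in\cG^{1/2},\ f\in\cG).
\end{equation*}
Thus the operators $M_\eps(z)$ are uniformly bounded both in $\cG^{1/2}$ and in $\cG^{-1/2}$. By \eqref{eq:interp}, they are uniformly bounded in $\cG$. Since they converge on the dense subspace $\cG^{1/2}$, they converge strongly to a bounded operator in $\cG$. This operator and $M(z)$ agree on $\cG^{1/2}$, and both are continuous from $\cG$ to $\cG^{-1/2}$, so they agree on $\cG$.
\end{proof}

The approximation theorem is now immediate. In \cite[Sec.~4]{HT24} it is stated under the additional assumption $|F\rangle_\Sigma\langle G|_\Sigma=|G\rangle_\Sigma\langle F|_\Sigma$.

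\begin{theorem}\label{theo:main}
Suppose that $\Sigma$ is of class $C^2$, $v$ is a profile, and $F,G\in L^2(\Sigma;\C^{N\times N})$. If $z\notin\sigma(D_{F,G})$, then $z\notin\sigma(D_{F,G}^\eps)$ for all sufficiently small $\eps>0$, and
\begin{equation*}
\lim_{\eps\to0+}\big\|(D_{F,G}^\eps-z)^{-1}-(D_{F,G}-z)^{-1}\big\|_{L^2\to L^2}=0.
\end{equation*}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Krein}, $z\in\rho(D_0)$ and $\Lambda(z)$ is invertible. Proposition~\ref{prop:limits}, applied to the columns of $F$ and $G$, yields
\begin{equation*}
R_zF_\eps\to\gamma(z)F,\qquad R_{\bar z}G_\eps\to\gamma(\bar z)G,\qquad\Lambda_\eps(z)\to\Lambda(z),
\end{equation*}
the first two limits being in $L^2(\R^n;\C^{N\times N})$. Hence $\Lambda_\eps(z)$ is invertible for small $\eps$, and $\Lambda_\eps(z)^{-1}\to\Lambda(z)^{-1}$. For such $\eps$ we have $z\in\rho(D_{F,G}^\eps)$, and each of the three factors in the last term of \eqref{eq:KreinEps} converges in norm to the corresponding factor in \eqref{eq:Krein}.
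\end{proof}

\begin{remark}
If $B:=|F\rangle_\Sigma\langle G|_\Sigma$ is hermitian, then $D_{F,G}$ is self-adjoint, so the theorem applies to every non-real $z$. This was proved in \cite{HT24} even for Lipschitz $\Sigma$. In the present $C^2$-setting it also follows from the above. Let $z\notin\R$ and $\Lambda(z)a=0$. Then $f:=Fa$ satisfies $f=-BM(z)f$, so $\langle f,M(z)f\rangle_\Sigma$ is real. By Proposition~\ref{prop:limits},
\begin{equation*}
0=\lim_{\eps\to0+}\Im\langle f_\eps,R_zf_\eps\rangle=\lim_{\eps\to0+}(\Im z)\|R_zf_\eps\|^2=(\Im z)\|\gamma(z)f\|^2.
\end{equation*}
Therefore $a=-\langle G,\Gamma_1\gamma(z)f\rangle_\Sigma=0$, and $z\in\rho(D_{F,G})$ by Proposition~\ref{prop:Krein}. Moreover, $D_{F,G}^\eps=D_0+J_\eps BJ_\eps^*$, where $J_\eps f:=f_\eps$, is self-adjoint. Theorem~\ref{theo:main} now shows that $(D_{F,G}-\bar z)^{-1}$ is the adjoint of $(D_{F,G}-z)^{-1}$, which proves the claim.
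\end{remark}

\begin{thebibliography}{99}

\bibitem{BHS1} J.~Behrndt, M.~Holzmann, C.~Stelzer, \emph{Approximation of Dirac operators with $\delta$-shell potentials in the norm resolvent sense, I. Qualitative results}, arXiv:2308.13344. Propositions are numbered as quoted in \cite{HT24}.

\bibitem{BHS2} J.~Behrndt, M.~Holzmann, C.~Stelzer-Landauer, \emph{Approximation of Dirac operators with $\delta$-shell potentials in the norm resolvent sense, II. Quantitative results}, arXiv:2507.01482.

\bibitem{BHSS} J.~Behrndt, M.~Holzmann, C.~Stelzer, G.~Stenzel, \emph{Boundary triples and Weyl functions for Dirac operators with singular interactions}, Rev. Math. Phys. \textbf{36} (2024); arXiv:2211.05191.

\bibitem{CLMT} B.~Cassano, V.~Lotoreichik, A.~Mas, M.~Tu\v{s}ek, \emph{General $\delta$-shell interactions for the two-dimensional Dirac operator: self-adjointness and approximation}, Rev. Mat. Iberoam. \textbf{39} (2023); arXiv:2102.09988.

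\bibitem{Costabel} M.~Costabel, \emph{Boundary integral operators on Lipschitz domains: elementary results}, SIAM J. Math. Anal. \textbf{19} (1988), 613--626.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HT22} L.~Heriban, M.~Tu\v{s}ek, \emph{Non-self-adjoint relativistic point interaction in one dimension}, J. Math. Anal. Appl. \textbf{516} (2022), no.~2.

\bibitem{HT24} L.~Heriban, M.~Tu\v{s}ek, \emph{Non-local relativistic $\delta$-shell interactions}, Lett. Math. Phys. \textbf{114} (2024), Paper No.~79; arXiv:2311.02638. References are to the arXiv version.

\bibitem{Hughes} R.~J.~Hughes, \emph{Relativistic point interactions: approximation by smooth potentials}, Rep. Math. Phys. \textbf{39} (1997), 425--432.

\bibitem{MP} A.~Mas, F.~Pizzichillo, \emph{Klein's paradox and the relativistic $\delta$-shell interaction in $\R^3$}, Anal. PDE \textbf{11} (2018), 705--744.

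\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{OV} T.~Ourmi\`eres-Bonafos, L.~Vega, \emph{A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions}, Publ. Mat. \textbf{62} (2018), 397--437.

\bibitem{Posilicano} A.~Posilicano, \emph{A Krein-like formula for singular perturbations of self-adjoint operators and applications}, J. Funct. Anal. \textbf{183} (2001), 109--147.

\bibitem{Seba} P.~\v{S}eba, \emph{Klein's paradox and the relativistic point interaction}, Lett. Math. Phys. \textbf{18} (1989), 77--86.

\bibitem{Thaller} B.~Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
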